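\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\partial}

\begin{document}

\title[Cloaking with nonsingular media]{Two dimensional invisibility cloaking with nonsingular media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{invisibility cloaking, elliptic systems, Beltrami systems, unique continuation}

\begin{abstract}
We study two-dimensional cloaking for second order elliptic systems with $m\ge2$ components. The known perfect cloaks for these systems have singular material parameters. We show that singularities can be avoided. At zero frequency we construct a bounded, uniformly elliptic, H\"older continuous coating whose Dirichlet-to-Neumann map is exactly that of free space, whatever medium it encloses. At any fixed positive frequency we obtain a nonsingular perfect cloak for an explicit class of backgrounds. For every background we obtain a regular cloak whose boundary response is exactly independent of its contents and arbitrarily close to that of the background. No lossy layer is used. Such devices cannot exist for a real scalar equation, nor on an interval of frequencies.
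\end{abstract}
\maketitle

\section{Introduction}

A perfect cloak is a coating that makes boundary measurements return the values of the background, regardless of what the coating surrounds. Such coatings were found by Greenleaf, Lassas and Uhlmann \cite{GLU} in electrostatics, and by Leonhardt \cite{Leo} and Pendry, Schurig and Smith \cite{PSS} for waves. In the standard construction a point of the background is blown up to a region, and the material parameters are pushed forward. The resulting medium is singular at the cloaking interface.

The literature deals with this singularity in two ways. The first keeps it and works with finite energy solutions \cite{GKLU}. Liu and Zhou \cite[Theorems 2.3 and 4.1]{LZ} did this for general Hermitian elliptic systems in the plane. Their cloak is perfect, but its coefficient both degenerates and blows up, and solutions generally jump across the interface. For scalar blow-up cloaks, Astala, Lassas and P\"aiv\"arinta \cite{ALP} proved that the trace of the conductivity is not even integrable. The second way regularizes the blow-up and settles for approximate cloaking \cite{KSVW,KOVW}. The error can be reduced by extra layers \cite{AKLL,LS}, but the measurements still depend on the contents. At positive frequency, resonant contents defeat these cloaks unless a lossy layer is added \cite{KOVW,HL}. The singular limit is analyzed in \cite{LaZ,Ngu}.

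In this paper we show that, for the systems of \cite{LZ} with $m\geq2$ components, exact cloaking at a fixed frequency does not require a singular medium. At zero frequency there is a perfect cloak for free space which is bounded, uniformly elliptic, and H\"older continuous with every exponent less than one (Theorem~\ref{thm:disc}). Solutions are ordinary $H^1$ solutions, and no hidden boundary condition appears. At a fixed positive frequency there is a nonsingular perfect cloak for an explicit class of smooth backgrounds. For an arbitrary background there is a regular cloak whose response does not depend on the contents at all, even when these are resonant or active, and is as close as we wish to that of the background (Theorem~\ref{thm:general}). The singular cloak of \cite{LZ} also covers real scalar equations and works at all frequencies at once. Proposition~\ref{prop:limits} shows that no nonsingular device has either property. We do not decide whether the homogeneous Helmholtz background has an exact nonsingular cloak.

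The construction rests on the failure of unique continuation. Driving one solution to zero through layers of increasing frequency is an idea of Pli\'s \cite{Pli} and Miller \cite{Mil}. Planar vector-valued examples are in \cite{IVV,Ros,CP}, and we borrow from Rosay \cite{Ros} the scheme of passing the solution back and forth between two components. A cloak has to treat all solutions at once. The new tool is an exactly solvable layer that applies a prescribed operator to one component and adds the result to the other. With it we absorb half of all incoming fields, then all of them by duality, and finally cancel the scattering of the whole structure.

We also mention that Miller's example gives nonuniqueness with partial data \cite{DKN}, and that distinct uniformly elliptic scalar conductivities with the same full data were recently found in dimensions $n\ge3$ \cite{OAI,CJLT}. Those theorems provide pairs of indistinguishable media rather than a coating for arbitrary contents, and we do not use them.

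Section 2 fixes the setting and states the result for a disc. Section 3 contains the construction. Section 4 treats general regions, backgrounds and frequencies, and Section 5 lists what remains open.

\section{Regular media and invisibility cloaking of a disc}

We write $\B_r=\{|x|<r\}$ and $\langle\xi,\xi'\rangle=\xi'^*\xi$, and we sum over repeated Greek indices. On a bounded Lipschitz domain $\Omega\subset\mathbb R^2$ consider
\begin{equation}\label{eq:pde}
-\p_\alpha(A^{\alpha\beta}\p_\beta u)-\omega^2Bu=f,\qquad u\in H^1(\Omega)^m,
\end{equation}
where $A^{\alpha\beta}$ and $B$ are complex $m\times m$ matrix functions. We call $A$ \emph{elliptic} if it is bounded and, for some $c>0$,
\[
(A^{\alpha\beta})^*=A^{\beta\alpha},\qquad \xi_\alpha^*A^{\alpha\beta}\xi_\beta\ge c(|\xi_1|^2+|\xi_2|^2).
\]
The notation $A=I$ means $A^{\alpha\beta}=\delta_{\alpha\beta}I$. A medium $(A,B)$ is \emph{nonsingular} if $A$ is elliptic and $B$ is bounded. It is \emph{regular}, as in \cite{LZ}, if moreover $\Re\,\xi^*B\xi\ge c|\xi|^2$. It is \emph{lossless} if $B=B^*$. When $\omega=0$ the coefficient $B$ plays no role and we take $B=I$. The form of \eqref{eq:pde} and the conormal derivative $\mathcal Nu$ of a solution are
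\[
\Q(u,\varphi)=\int_\Omega(\p_\alpha\varphi)^*A^{\alpha\beta}\p_\beta u-\omega^2\varphi^*Bu,\qquad
\langle\mathcal Nu,\varphi\rangle_{\p\Omega}=\Q(u,\varphi)-\langle f,\varphi\rangle .
\]
A \emph{background} $\{\Omega;A_b,B_b,f_b\}$ is a regular medium, with a source, for which $\omega^2$ is not a Dirichlet eigenvalue. Its Dirichlet-to-Neumann map is $\Lambda_b:u|_{\p\Omega}\mapsto\mathcal Nu$.

\begin{defn}\label{def}
Fix $\omega\ge0$ and $D\Subset\Omega$. An \emph{object} is a regular medium $(A_a,B_a)$ in $D$ with a source $f_a\in H^{-1}(\mathbb R^2)^m$ supported in $\bar D$. If $\omega=0$, we require that $f_a$ annihilate constants. A \emph{device} is a medium and source $\{\Omega\setminus\bar D;A_c,B_c,f_c\}$. The device has \emph{response} $\Lambda$ if, for every object placed in $D$ and every $g\in H^{1/2}(\p\Omega)^m$,
\begin{itemize}
\item[(i)] each solution of \eqref{eq:pde} in $\Omega$ with trace $g$ satisfies $\mathcal Nu=\Lambda g$;
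\item[(ii)] such a solution exists when $f_a=0$.
\end{itemize}
It is a \emph{perfect cloak} if it has response $\Lambda_b$.
\end{defn}

For $f_a\ne0$, existence is governed by the Fredholm alternative, as in \cite{LZ}. At $\omega=0$ a solution always exists, and the condition on $f_a$ is forced by conservation of flux.

We use transformation optics only with nonsingular maps. Let $F:\Omega\to\Omega$ be bi-Lipschitz, orientation-preserving and equal to the identity on $\p\Omega$. Put
\[
(F_*A)^{\gamma\delta}=\frac{\p_\alpha F_\gamma\,A^{\alpha\beta}\,\p_\beta F_\delta}{\det DF}\circ F^{-1},\qquad F_*B=\frac{B}{\det DF}\circ F^{-1},
\]
and $\langle F_*f,\varphi\rangle=\langle f,\varphi\circ F\rangle$. A change of variables in $\Q$ gives the following standard fact (see \cite[Lemma 2.2]{LZ}).

\begin{lem}\label{lem:push}
The push-forward $F_*$ preserves the classes of nonsingular, regular and lossless media. It takes a device for $D'$ with response $\Lambda$ to a device for $F(D')$ with response $\Lambda$.
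\end{lem}

So it is enough to hide a very small region. The next lemma says what must be arranged there.

\begin{lem}\label{lem:local}
Let a disc $U$ carry a nonsingular lossless medium, and let $D'\Subset U$. Suppose that for each $g\in H^{1/2}(\p U)^m$ there is a source-free solution $u_g$ with trace $g$ which vanishes near $\bar D'$, or, if $\omega=0$, is constant near $\bar D'$. Then the medium in $U\setminus\bar D'$ has response $Lg=\mathcal Nu_g$.
\end{lem}

\begin{proof}
Let $\Q_e$ be the form after an object has been inserted in $D'$. Since $\nabla u_g=0$ and $\omega u_g=0$ in $D'$, the forms $\Q_e$ and $\Q$ agree whenever one argument is $u_g$. This gives (ii). If $u$ is any solution with the object inserted, then $\langle f_a,u_g\rangle=0$, and so
\[
\langle\mathcal Nu,g\rangle=\Q(u,u_g)=\overline{\Q(u_g,u)}=\overline{\langle Lg,u|_{\p U}\rangle}.
\]
Thus $\mathcal Nu$ depends only on the trace of $u$. Comparing with the solutions $u_g$ gives (i).
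\end{proof}

\begin{thm}\label{thm:disc}
Let $m\ge2$ and $\omega=0$. There is an elliptic $A_c$ on $\B_2\setminus\bar\B_1$ which is a perfect cloak for $\B_1$ with respect to the background $A_b=I$, $f_b=0$. It equals $I$ near $\p\B_2$, is H\"older continuous with every exponent less than one, and is smooth off finitely many circles. If $m\ge4$, it can be chosen real.
\end{thm}

\section{Absorbing and correcting layers}

Theorem~\ref{thm:disc} is a consequence of the following statement.

\begin{thm}\label{thm:core}
Let $m\ge2$. There are $0<r<R<1$ and an elliptic $A_0$, equal to $I$ outside the annulus $r\le|x|\le R$, with the following property. For every harmonic $p\in H^1(\B_1)^m$, the solution $u_p$ of $\p_\alpha(A_0^{\alpha\beta}\p_\beta u)=0$ with the same trace as $p$ satisfies
\begin{equation}\label{eq:core}
u_p=p\quad\text{for }|x|>R,\qquad u_p=p(0)\quad\text{for }|x|<r .
\end{equation}
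The coefficient $A_0$ has the regularity stated in Theorem~\ref{thm:disc}, its exceptional circles are centered at $0$, and it can be chosen real if $m\ge4$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Extend $A_0$ by $I$ to $\B_2$. By \eqref{eq:core} and Lemma~\ref{lem:local}, it is a perfect cloak for $\B_{r/2}$. Apply Lemma~\ref{lem:push} with a smooth radial diffeomorphism that maps $\B_{r/2}$ onto $\B_1$ and is the identity near $\p\B_2$.
\end{proof}

We now prepare the proof of Theorem~\ref{thm:core}. Until that proof, $m=2$, and $e_1,e_2$ is the standard basis of $\C^2$. Write
\[
z=x_1+ix_2=e^{-t+i\theta},\qquad \Theta=-i\p_\theta ,
\]
so that $t$ increases inward. A bounded continuous $2\times2$ matrix function $M(t,\theta)=P+iY$, with $P$ and $Y$ Hermitian, is \emph{admissible} if $P\ge\frac12$ and $M=I$ for large $|t|$. We attach to it two first order systems,
\[
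(+)\quad u_t+M\Theta u=0,\qquad\qquad(-)\quad u_t-M^*\Theta u=0,
\]
whose solutions are taken locally in $H^1$ in the $z$-plane. Where $M=I$, they say that $u$ is holomorphic or antiholomorphic, respectively. Two symmetries are immediate:
\begin{equation}\label{eq:sym}
\begin{aligned}
&\text{$u(t,\theta)\mapsto u(-t,\theta)$, $M\mapsto M(-t,\theta)^*$ exchanges $(+)$ and $(-)$;}\\
&\text{$u(t,\theta)\mapsto u(t,-\theta)$, $M\mapsto M(t,-\theta)^*$ exchanges $(+)$ and $(-)$.}
\end{aligned}
\end{equation}
Define a coefficient $A_M$ by the form
\begin{equation}\label{eq:form}
\iint\big\langle P^{-1}(u_t+Yu_\theta),\varphi_t+Y\varphi_\theta\big\rangle+\langle Pu_\theta,\varphi_\theta\rangle\;dt\,d\theta .
\end{equation}
Since $(t,\theta)$ are conformal coordinates, $A_M$ is elliptic, is as smooth as $M$, and equals $I$ where $M=I$. Put
\[
[u,\varphi](t)=\int_0^{2\pi}\langle\Theta u,\varphi\rangle\,d\theta=2\pi\sum_kk\,\langle\hat u(t,k),\hat\varphi(t,k)\rangle,
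\]
where the hat denotes Fourier coefficients in $\theta$. The next lemma is a matrix version of the classical link between the conductivity and Beltrami equations \cite{AIM}.

\begin{lem}\label{lem:first}
Solutions of $(+)$ and of $(-)$ solve $\p_\alpha(A_M^{\alpha\beta}\p_\beta u)=0$. If $u$ solves $(+)$ and $w$ solves $(-)$ for $t_0<t<t_1$, then $[u,w]$ is constant there, and
\begin{equation}\label{eq:energy}
[u,u](t_0)-[u,u](t_1)=2\int_{t_0}^{t_1}\!\!\int_0^{2\pi}\langle P\Theta u,\Theta u\rangle\,d\theta\,dt .
\end{equation}
\end{lem}

\begin{proof}
For smooth functions, and hence by density for $H^1$ functions,
\begin{equation}\label{eq:null}
[u,\varphi](t_1)-[u,\varphi](t_0)=\int_{t_0}^{t_1}\!\!\int_0^{2\pi}\langle\Theta u,\varphi_t\rangle+\langle u_t,\Theta\varphi\rangle\,d\theta\,dt .
\end{equation}
Taking $\varphi=w$ and $\varphi=u$ gives the last two claims. If $u$ solves $(\pm)$, then $u_t+Yu_\theta=\mp P\Theta u$, and the integrand of \eqref{eq:form} equals
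\[
\mp\langle\Theta u,\varphi_t\rangle+\langle(P\pm iY)\Theta u,\Theta\varphi\rangle=\mp\big(\langle\Theta u,\varphi_t\rangle+\langle u_t,\Theta\varphi\rangle\big).
\]
By \eqref{eq:null}, its integral vanishes for test functions supported away from $z=0$. Near $z=0$ the function $u$ is harmonic.
\end{proof}

Our coefficients will be stacks of two kinds of layers. Fix a smooth nondecreasing function $\sigma_0$ with $\sigma_0'\le2$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. On a layer $t_0\le t\le t_0+\delta$ put $\sigma(t)=\sigma_0((t-t_0)/\delta)$. We say that the layer \emph{carries} $f$ to $\tilde f$ if $(+)$ has a smooth solution in it which equals $f$ near the outer edge and $\tilde f$ near the inner edge.

\begin{lem}\label{lem:layer}
Let $a_1,a_2$ be an orthonormal basis of $\C^2$. Let $f=f_1a_1+f_2a_2$ be holomorphic on an annulus large enough for the formulas below to make sense.

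\emph{(i) Damping.} For $\gamma\ge0$, the layer $M=I+\gamma\sigma'a_1a_1^*$ carries $f$ to $f_1(e^{-\gamma}z)a_1+f_2a_2$.

\emph{(ii) Coupling.} Let $N\ge1$ be an integer, and let $X_{lk}\in\C$ for $l\in\mathbb Z$ and $k\in\{N,2N,\dots\}$. Suppose that the terms of
\[
b(z,s)=-\sum_{l,k}k^{-1}X_{lk}\,z^{l-k}e^{-2\pi iks/N}
\]
decay exponentially in $k+|l|$, uniformly near the layer, and that $|b|\le\delta/2$ on the layer. Then
\[
M=I-\frac{2\pi i}{N}\sigma'a_2a_2^*+\sigma'\,b(z,\sigma)\,a_1a_2^*
\]
satisfies $P\ge\frac12$. If $f_2=\sum_{k\in N\mathbb Z}c_kz^k$, this layer carries $f$ to
\[
f+\Big(\sum_{l,k}X_{lk}c_kz^l\Big)a_1 .
\]

\emph{(iii)} Suppose in \emph{(ii)} that $N=1$ and $X_{lk}=0$ for $l\neq0$. Then, for each antiholomorphic $g$, system $(-)$ has a solution in the layer which equals $g$ near both edges.
\end{lem}

\begin{proof}
For (i) take $u=f_1(e^{-\gamma\sigma}z)a_1+f_2a_2$.

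In (ii) we have $|\sigma'b|\le1$, so $P\ge\frac12$. Take $u=u_1a_1+u_2a_2$ with
\begin{equation}\label{eq:explicit}
u_2=f_2(ze^{2\pi i\sigma/N}),\qquad u_1=f_1(z)-\int_0^\sigma b(z,s)\,(\Theta f_2)(ze^{2\pi is/N})\,ds .
\end{equation}
The operator $\p_t+\Theta$ annihilates holomorphic functions of $z$. Hence
\[
(\p_t+\Theta)u_2=\frac{2\pi i}N\sigma'\Theta u_2,\qquad(\p_t+\Theta)u_1=-\sigma'b(z,\sigma)\Theta u_2,
\]
which is $(+)$. When $\sigma=1$ we have $u_2=f_2$. The functions $e^{2\pi iks/N}$, $k\in N\mathbb Z$, are orthonormal on $[0,1]$, so $u_1=f_1+\sum X_{lk}c_kz^l$ there.

In (iii) put $\zeta=ze^{2\pi i\sigma}$, so that $b(z,\sigma)=b(\zeta,0)$. Take
\[
w_1=g_1(z),\qquad w_2=g_2(\zeta)+\overline{b(\zeta,0)}\int_0^\sigma(\Theta g_1)(\zeta e^{-2\pi is})\,ds .
\]
The operator $\p_t-(1+2\pi i\sigma')\Theta$ annihilates antiholomorphic functions of $\zeta$, so it maps $w_2$ to $\sigma'\bar b\,\Theta w_1$. This is $(-)$. When $\sigma=1$, the integral is the mean of $\Theta g_1$ over a circle, which is zero.
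\end{proof}

Next we build a medium that absorbs, without reflection, every holomorphic field in the first component that vanishes at the origin.

\begin{lem}\label{lem:absorb}
There are $T>0$ and an admissible $M$, equal to $I$ outside $0\le t\le T$, with the following property. For each $k\ge1$, system $(+)$ has a Lipschitz solution $U_k$ on $t\ge0$ with
\[
U_k(0,\theta)=e^{ik\theta}e_1,\qquad U_k=0\quad\text{for }t\ge T .
\]
The coefficient $M$ is smooth off $t=T$ and H\"older continuous with every exponent less than one.
\end{lem}

\begin{proof}
Set
\[
n_j=\lceil j\log^2(j+1)\rceil,\quad N_1=1,\quad N_{j+1}=N_j+n_j,\quad t_1=0,\quad t_{j+1}=t_j+3/n_j .
\]
Then $T=\lim t_j$ is finite and $n_j/N_j\le C/j$. Fix $0<\rho\le\frac12$ with $4\rho n_j\le N_j$ for all $j$, and put $\lambda=\rho^2e^{-3}$.

Consider the $j$th stage $t_j\le t\le t_{j+1}$. Abbreviate $n=n_j$, $N=N_j$, $N'=N_{j+1}$, and use the variable $\zeta=e^{t_j}z$ in place of $z$. Thus $e^{-3}\le|\zeta^n|\le1$. Let $(a,a')=(e_1,e_2)$ for odd $j$ and $(a,a')=(e_2,e_1)$ for even $j$. The stage consists of three layers of width $1/n$, which copy, damp and erase.

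The first is a coupling layer with $(a_1,a_2)=(a',a)$, integer $N$, and nonzero entries $X_{N'k,Nk}=\rho^k$, $k\ge1$. Here
\[
b=N^{-1}\log(1-\rho\,\zeta^ne^{-2\pi is}).
\]
The second is a damping layer with $a_1=a$ and $e^{-\gamma N}=\lambda$. The third is a coupling layer with $(a_1,a_2)=(a,a')$, integer $N'$, and nonzero entries $X_{Nk,N'k}=-(\lambda/\rho)^k$. Here
\[
b=-N'^{-1}\log(1-\rho e^{-3}\zeta^{-n}e^{-2\pi is}).
\]
In both coupling layers $|b|\le2\rho/N\le1/(2n)$, so Lemma~\ref{lem:layer} applies. For every $k\ge1$ the three layers act as follows:
\[
\zeta^{Nk}a\ \longmapsto\ \zeta^{Nk}a+\rho^k\zeta^{N'k}a'\ \longmapsto\ \lambda^k\zeta^{Nk}a+\rho^k\zeta^{N'k}a'\ \longmapsto\ \rho^k\zeta^{N'k}a' .
\]
The output has the form of the input of the next stage.

Start with $z^ke_1$ and continue through all stages. The solution $U_k$ enters stage $j$ as $c_j\zeta^{N_jk}a$ with $0<c_j\le\rho^{j-1}$. By \eqref{eq:explicit}, in that stage
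\[
|U_k|\le C_kc_j,\qquad|\nabla U_k|\le C_kc_jN_{j+1}.
\]
Since $N_j$ grows polynomially, the extension of $U_k$ by zero to $t\ge T$ is Lipschitz, and it solves $(+)$.

Finally, the formulas for the layers give $|M-I|\le Cn_j/N_j$ and $|\nabla M|\le Cn_j^2/N_j$ in stage $j$. For $\nu<1$, the $C^\nu$ seminorm of $M$ in that stage is therefore at most $Cn_j^\nu/j$, which is bounded in $j$. As $M=I$ on every circle $t=t_j$ and for $t\ge T$, it follows that $M\in C^\nu$.
\end{proof}

Call an admissible $M$ \emph{opaque} if every solution of $(+)$ or $(-)$, in a disc centered at $0$ and containing the support of $M-I$, is constant near $z=0$. Rescaling, the second symmetry in \eqref{eq:sym}, and adding layers on the outside all preserve opacity.

\begin{lem}\label{lem:opaque}
There is an opaque $M$ which is H\"older continuous with every exponent less than one and smooth off four circles.
\end{lem}

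\begin{proof}
Let $M_1$ be the coefficient of Lemma~\ref{lem:absorb}, and let $M_2$ be the same coefficient with $e_1$ and $e_2$ exchanged. Define a block on $|t|\le T$ by
\[
M_1(t,\theta)\quad\text{for }t\ge0,\qquad M_2(-t,\theta)^*\quad\text{for }t\le0 .
\]
We claim that if an admissible $M$ contains this block, then every $H^1$ solution $u=(u_1,u_2)$ of $(+)$ in the disc $t>-T$ is constant for $t>T$.

By \eqref{eq:sym}, for each $k\ge1$ there is a solution $W_k$ of $(-)$ on $-T\le t\le0$ with $W_k(0,\theta)=e^{ik\theta}e_2$ and $W_k(-T,\theta)=0$. Since $[u,W_k]$ is constant, we get $\hat u_2(0,k)=0$ for all $k\ge1$. Now put
\[
v=u-\sum_{k=1}^n\hat u_1(0,k)\,U_k\qquad(t\ge0).
\]
This solves $(+)$ and equals $u$ for $t\ge T$. It is holomorphic near $z=0$, so $[v,v](t)\to0$ as $t\to\infty$. Nonpositive Fourier modes contribute nonpositive terms to $[v,v](0)$. Hence \eqref{eq:energy} gives
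\[
\iint_{t>T}|\Theta u|^2\le[v,v](0)\le2\pi\sum_{k>n}k\,|\hat u_1(0,k)|^2 .
\]
The right side tends to zero, because the trace of $u$ lies in $H^{1/2}$. So $\Theta u=0$ for $t>T$, and then $u_t=0$ there as well. This proves the claim.

By the second symmetry in \eqref{eq:sym}, the mirror image of the block does the same for $(-)$. Place the two blocks on disjoint $t$-intervals.
\end{proof}

An opaque medium hides its contents but is itself visible. To describe its scattering, call a family of $2\times2$ matrices $K_{lk}$, $l\le0<k$, a \emph{$(+)$-array} of $M$ if $|K_{lk}|\le C^{k-l}$ for some $C$ and if, for each $k$, system $(+)$ has a matrix solution in the plane which vanishes near $0$ and equals
\begin{equation}\label{eq:array}
z^kI+\sum_{l\le0}K_{lk}z^l
\end{equation}
for large $|z|$. Define a $(-)$-array in the same way, with $(-)$ and $\bar z$. Shrinking the medium by a factor $\epsilon$ multiplies $K_{lk}$ by $\epsilon^{k-l}$.

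\begin{lem}\label{lem:correct}
Every opaque $M$ has a $(+)$-array $K$ and a $(-)$-array. By shrinking $M$ and adding finitely many smooth layers outside it, we obtain an opaque $M'$ for which $0$ is a $(+)$-array. If $K_{lk}=0$ for all $l<0$, and $0$ is a $(-)$-array of $M$, then $0$ is also a $(-)$-array of $M'$.
\end{lem}

\begin{proof}
We may assume that $M-I$ is supported in $\B_1$. System $(+)$ is the Beltrami system
\[
\bar\p u=\mu\,\p u,\qquad\mu=\frac z{\bar z}\,(M+I)^{-1}(M-I).
\]
Since $|(M+I)\xi|^2-|(M-I)\xi|^2\ge2|\xi|^2$, we have $\|\mu\|_\infty<1$. Let $\mathcal C$ be the Cauchy transform and $\mathcal S=\p\mathcal C$ the Beurling transform, which is an isometry of $L^2(\C)$ \cite[Chapter 4]{AIM}. The equation $\psi=\mu(kz^{k-1}I+\mathcal S\psi)$ has a solution supported in $\B_1$ with $\|\psi\|_2\le Ck$. Then $z^kI+\mathcal C\psi$ solves $(+)$. By opacity it equals a constant near $0$, and this constant is $O(k)$. Subtracting it gives \eqref{eq:array} with $|K_{lk}|\le Ck$. A $(-)$-array exists by \eqref{eq:sym}.

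Now shrink the medium so that it lies in $\B_\epsilon$ and $|K_{lk}|\le\epsilon^{k-l}$. We add seven layers of width one in $0\le t\le7$, working from the inside out.

By Lemma~\ref{lem:layer}(ii), a coupling layer with $N=1$ and entries $X_{lk}$, $l\le0<k$, carries
\[
z^kI+\sum_{l\le0}(K_{lk}-X_{lk}\,a_1a_2^*)z^l\quad\text{to}\quad z^kI+\sum_{l\le0}K_{lk}z^l .
\]
Adding it therefore replaces $K_{lk}$ by $K_{lk}-X_{lk}a_1a_2^*$. The matrices $a_1a_2^*$ for the three bases
\[
(e_1,e_2),\qquad(e_2,e_1),\qquad\Big(\frac{e_1+e_2}{\sqrt2},\frac{e_1-e_2}{\sqrt2}\Big)
\]
span the traceless matrices. So three layers subtract any traceless array. Use them to replace $K_{lk}$ by
\[
\kappa_{lk}\operatorname{diag}(1,-e^{l-k}),\qquad\kappa_{lk}=\frac{\operatorname{tr}K_{lk}}{1-e^{l-k}} .
\]
Next add a damping layer with $a_1=e_1$ and $\gamma=1$. It carries $f_1(ez)$ to $f_1(z)$. After normalizing the first column, the array becomes $\kappa_{lk}e^{l-k}\operatorname{diag}(1,-1)$. This is traceless, and three more coupling layers remove it.

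All arrays used are $O(\epsilon^{k-l})$ with an absolute constant. Hence
\[
|b|\le C\sum_{l\le0<k}(e^7\epsilon)^{k-l}
\]
in every coupling layer, and Lemma~\ref{lem:layer} applies when $\epsilon$ is small.

If $K_{lk}=0$ for $l<0$, the same holds for each $X$ above. By Lemma~\ref{lem:layer}(iii), the coupling layers then leave the $(-)$ solutions $\bar z^kI$ unchanged. The damping layer only multiplies their first column by $e^{-k}$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $m=2$. Lemmas~\ref{lem:opaque} and~\ref{lem:correct} give an opaque $M'$ with $(+)$-array $0$ and some $(-)$-array $K^-$. For $n,k\ge1$ and $\xi,\xi'\in\C^2$, take the solutions $u$ of $(+)$ and $w$ of $(-)$ which vanish near $0$ and, for large $|z|$, equal
\[
u=z^n\xi,\qquad w=\bar z^k\xi'+\sum_{l\le0}K^-_{lk}\xi'\,\bar z^l .
\]
By Lemma~\ref{lem:first},
\[
0=[u,w]=2\pi n\,\langle\xi,K^-_{-n,k}\xi'\rangle .
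\]
So $K^-_{lk}=0$ for $l<0$. The mirror image $M'(t,-\theta)^*$ has $(+)$-array $K^-$ and $(-)$-array $0$. A second application of Lemma~\ref{lem:correct} gives an $M''$ for which both arrays are $0$.

Shrink $M''$ into $\B_1$ and put $A_0=A_{M''}$. By Lemma~\ref{lem:first}, \eqref{eq:core} holds for $p=z^k\xi$ and $p=\bar z^k\xi$, and it is trivial for constant $p$. These functions span a dense subspace of the harmonic functions in $H^1(\B_1)^2$. As $p\mapsto u_p$ is continuous, \eqref{eq:core} holds for all $p$.

For $m>2$, let this coefficient act on components $1$ and $2$, with the Laplacian on the others. In $\B_r$ the solution is the harmonic function $(p_1(0),p_2(0),p_3,\dots,p_m)$. Insert there a scaled copy acting on components $2$ and $3$, and continue up to components $m-1$ and $m$.

Finally, identify $\C^2$ with $\mathbb R^4$. The real part of \eqref{eq:form} defines a real elliptic coefficient for four components, with the same solutions. Extending complex linearly gives the real case $m=4$. Nesting copies that act on four consecutive components gives every $m\ge4$.
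\end{proof}

\section{General invisibility cloaking}

As in \cite{LZ}, let $G:\B_2\to\Omega$ be bi-Lipschitz and orientation-preserving. Put $D=G(\B_1)$ and $x_0=G(0)$. Let $\{\Omega;A_b,B_b,f_b\}$ be a background with $f_b=0$ near $x_0$.

\begin{thm}\label{thm:general}
Let $m\ge2$ and fix $\omega\ge0$.

\emph{(a)} If $\omega=0$ and $A_b=I$ near $x_0$, there is a regular perfect cloak for $D$.

\emph{(b)} Suppose that $\omega>0$ and that, near $x_0$,
\[
A_b=h^2I,\qquad\omega^2B_b=(h\Delta h)I
\]
for a smooth positive function $h$. Then there is a nonsingular perfect cloak for $D$ with $\Re\,\xi^*B_c\xi\ge0$.

\emph{(c)} For an arbitrary background and any $\varepsilon>0$, there is a regular device for $D$ with a response $\Lambda$ satisfying
\[
\|\Lambda g-\Lambda_bg\|_{H^{-1/2}(\p\Omega)}\le\varepsilon\big(1+\|g\|_{H^{1/2}(\p\Omega)}\big).
\]

In each case the device is lossless if the background is.
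\end{thm}

For example, (b) applies to $A_b=e^{2\omega x_1}I$, $B_b=e^{2\omega x_1}I$. In (c), the map $\Lambda$ is the same for all objects, by Definition~\ref{def}.

The medium $A_0$ transmits the single value $p(0)$. At positive frequency this value would interact with the object, so we first remove it. We write $V$ for $\omega^2B$, and $L_0$ for the Dirichlet-to-Neumann map of the Laplacian on a disc.

\begin{lem}\label{lem:notch}
There are a H\"older continuous elliptic $A_1$ on $\bar\B_1$, a smooth scalar function $V_1\ge0$, and a disc $D_1\Subset\B_1$ with the following property. For each harmonic $p\in H^1(\B_1)^m$, the system
\[
\p_\alpha(A_1^{\alpha\beta}\p_\beta v)+V_1v=0
\]
has a solution $v_p$ equal to $p$ near $\p\B_1$ and to $0$ in $D_1$. The map $p\mapsto v_p$ is linear and bounded in $H^1$, and $(A_1,V_1)=(I,0)$ near $\p\B_1$.
\end{lem}

\begin{proof}
Take a smooth odd function $\phi$ which is concave on $[0,\infty)$, linear near $0$, and equal to $1$ on $[1,\infty)$. With $r$ from Theorem~\ref{thm:core}, put
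\[
\chi(x)=\phi\big(2+\log(|x|/r)\big),\qquad V_1=-\Delta\chi/\chi .
\]
Then $\chi=1$ for $|x|\ge r/e$ and $\chi=-1$ near $0$. The function $\chi$ vanishes only on the circle $|x|=r/e^2$ and is harmonic near it. So $V_1$ is smooth, nonnegative and supported in $\B_r$. Replacing $u_p$ by $\chi\,p(0)$ in $\B_r$ gives a solution for the pair $(A_0,V_1)$.

Choose a point $y_1$ on that circle and a small disc around it in which $V_1=0$. Insert there a scaled copy of $A_0$, and call the resulting coefficient $A_1$. By Theorem~\ref{thm:core}, the new solution equals $\chi(y_1)p(0)=0$ in a smaller disc $D_1$ centered at $y_1$.
\end{proof}

A matrix version of the Liouville transformation makes the potential strictly positive.

\begin{lem}\label{lem:gauge}
For small $\eta>0$ there are an elliptic $A_\eta$ and a bounded, uniformly positive Hermitian $V_\eta$ on $\B_1$ with the following property. Each $g\in H^{1/2}(\p\B_1)^m$ is the trace of a solution that vanishes in $D_1$. The conormal derivatives $L_\eta g$ of these solutions define operators with $L_\eta\to L_0$ in norm as $\eta\to0$.
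\end{lem}

\begin{proof}
Let $\Phi$ be the matrix solution of
\[
\p_\alpha(A_1^{\alpha\beta}\p_\beta\Phi)=\eta\Phi\quad\text{in }\B_1,\qquad\Phi=I\quad\text{on }\p\B_1 .
\]
By Schauder theory for systems in divergence form \cite[Chapter 5]{GM}, the Dirichlet solution operator of $A_1$ is bounded from $C^{0,\nu}(\bar\B_1)$ to $C^{1,\nu}(\bar\B_1)$. A Neumann series then gives $\|\Phi-I\|_{C^1}=O(\eta)$. Put
\[
J^\alpha=\Phi^*A_1^{\alpha\beta}\p_\beta\Phi,\qquad E=(\p_\alpha\Phi)^*A_1^{\alpha\beta}\p_\beta\Phi .
\]
The divergence $\p_\alpha J^\alpha=E+\eta\Phi^*\Phi$ is Hermitian, so $J^\alpha-(J^\alpha)^*$ is divergence free. Hence
\[
J^\alpha-(J^\alpha)^*=\epsilon^{\gamma\alpha}\p_\gamma\Xi
\]
for an anti-Hermitian $\Xi$ with $\|\Xi\|_{C^1}=O(\eta)$, where $\epsilon^{\gamma\alpha}$ is the alternating symbol. Define
\[
A_\eta^{\alpha\beta}=\Phi^*A_1^{\alpha\beta}\Phi+\epsilon^{\alpha\beta}\Xi,\qquad V_\eta=(V_1+\eta)\Phi^*\Phi .
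\]
For small $\eta$, $A_\eta$ is elliptic and $V_\eta$ is uniformly positive.

Let $\Q_1$ and $\Q_\eta$ be the forms of the two media, and let $\varphi$ have compact support. Expand $\Q_1(\Phi u,\Phi\varphi)$ and integrate the term $(\p_\alpha\varphi)^*J^\alpha u$ by parts. The terms containing $E$ cancel, leaving
\[
\Q_1(\Phi u,\Phi\varphi)=\int(\p_\alpha\varphi)^*\Phi^*A_1^{\alpha\beta}\Phi\,\p_\beta u-\varphi^*\big(J^\alpha-(J^\alpha)^*\big)\p_\alpha u-\varphi^*V_\eta u .
\]
Integrating the middle term by parts shows that this equals $\Q_\eta(u,\varphi)$. So if $p$ is the harmonic extension of $g$, then $\Phi^{-1}v_p$ is the required solution. Finally, $(A_\eta,V_\eta)\to(A_1,V_1)$ uniformly and $\Phi^{-1}\to I$ in $C^1$, which gives $L_\eta\to L_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $\omega=0$ we use $A_0$, with $D_1=\B_r$. For $\omega>0$ we use one of the media of Lemmas~\ref{lem:notch} and~\ref{lem:gauge}. Translate the center of $D_1$ to $x_0$ and shrink by a small factor $\delta$, multiplying the potential by $\delta^{-2}$. This gives a medium on a disc $U_\delta\ni x_0$, which we substitute for the background there.

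Choose $s$ so small that $D'=G(\B_s)$ is compactly contained in the image of $D_1$. Let $F$ be a radial bi-Lipschitz map of $\B_2$ that fixes $\p\B_2$ and takes $\B_s$ onto $\B_1$. Then $G\circ F\circ G^{-1}$ takes $D'$ onto $D$. By Lemma~\ref{lem:push}, it suffices to prove the theorem for $D'$.

By Lemma~\ref{lem:local}, the medium in $U_\delta\setminus\bar D'$ has response $L$, where $L$ is $L_0$ or the rescaled $L_\eta$. So, for any object, the restriction of a solution to $\Omega\setminus\bar U_\delta$ satisfies
\begin{equation}\label{eq:ext}
\Q_b^{\Omega\setminus U_\delta}(u,\varphi)+\langle Lu,\varphi\rangle_{\p U_\delta}=\langle f_b,\varphi\rangle\quad\text{whenever }\varphi|_{\p\Omega}=0 .
\end{equation}
Here the first term is the form of the background, integrated over $\Omega\setminus U_\delta$. Conversely, if $f_a=0$, every solution of \eqref{eq:ext} extends to a solution in $\Omega$. Thus, if the Dirichlet problem for \eqref{eq:ext} is uniquely solvable, its Dirichlet-to-Neumann map is the response of the device. For $L=L_0$, this problem is equivalent to the one in $\Omega$ for the background with $(A_b,B_b)$ replaced by $(I,0)$ in $U_\delta$. Call that medium $b_\delta$.

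(a) For small $\delta$, the equation for $b_\delta$ is the background equation.

(b) Let $W$ be a small disc centered at $x_0$ on which the hypothesis holds. Since the background is regular, $\Delta h\ge c>0$ on $W$. Take $\kappa\in C_c^\infty(W)$ equal to $1$ near $x_0$. For small $\tau>0$, the function
\[
h_1=h+\tau\kappa\log|x-x_0|
\]
is subharmonic in $W\setminus\{x_0\}$. Let $\Psi$ be smooth, convex, nondecreasing and positive, constant near $-\infty$, with $\Psi(y)=y$ for $y\ge\inf_Wh$. Then $\tilde h=\Psi(h_1)$ is smooth, positive and subharmonic. It equals $h$ near $\p W$ and equals a constant $c_0$ near $x_0$.

A function $u$ solves $\nabla\cdot(h^2\nabla u)+(h\Delta h)u=0$ if and only if $hu$ is harmonic. Hence $u\mapsto(h/\tilde h)u$ is a bijection between the solutions for $h$ and those for $\tilde h$, and it is the identity near $\p W$. So replacing $h$ by $\tilde h$ in $W$ preserves unique solvability and $\Lambda_b$. The new medium is $(c_0^2I,0)$ near $x_0$. Insert $c_0^2(A_1,V_1)$ in $U_\delta$ as above. Its response is $c_0^2L_0$, which is that of the medium it replaces.

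(c) For small $\delta$, the Dirichlet problems for $b_\delta$ are uniformly invertible. Otherwise there would be $w_\delta\in H^1_0$ of norm one whose images tend to $0$ in $H^{-1}$, along a sequence $\delta\to0$. The coefficients converge boundedly and almost everywhere, so every weak limit solves the homogeneous background problem and is zero. Then $w_\delta\to0$ in $L^2$, which contradicts G\aa rding's inequality.

It follows that the solutions $u_\delta$ for $b_\delta$ and $u$ for the background, with the same trace $g$, satisfy
\[
\|u_\delta-u\|_{H^1(\Omega)}\le C\|u\|_{H^1(U_\delta)} .
\]
By the Caccioppoli inequality and Rellich's theorem, a bounded family of background solutions is precompact in $H^1$ near $x_0$. The right side is therefore $o(1)(1+\|g\|_{H^{1/2}})$ as $\delta\to0$, uniformly in $g$. Fix $\delta$ so that the estimate in (c) holds for $b_\delta$ with $\varepsilon/2$.

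If $\omega=0$, we are done. If $\omega>0$, use the medium of Lemma~\ref{lem:gauge}, which is regular and lossless. Since $L_\eta\to L_0$ in norm, for small $\eta$ problem \eqref{eq:ext} remains uniquely solvable and the estimate holds with $\varepsilon$.
\end{proof}

Neither the restriction to systems nor the restriction to a fixed frequency can be dropped.

\begin{prop}\label{prop:limits}
\emph{(a)} If $m=1$, a nonsingular device with real coefficients has no response at any frequency.

\emph{(b)} For any $m$, a fixed nonsingular device has a response at most at a discrete set of frequencies.
\end{prop}

\begin{proof}
By taking differences of solutions we may assume $f_c=0$.

(a) A solution of a real, uniformly elliptic scalar equation with bounded measurable coefficients in a planar domain is zero if it vanishes on an open set \cite{Ale}. Suppose that there is a response $\Lambda$, and consider the objects $(sI,1,0)$, $s>0$. A solution with zero trace has zero conormal derivative. Its extension by zero is then a solution in the plane, so it vanishes. Hence the solution $u_s$ with trace $g$ is unique and depends smoothly on $s$, and
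\[
0=\frac{d}{ds}\langle\Lambda g,g\rangle=\int_D|\nabla u_s|^2 .
\]
So $u_s$ is constant in $D$. If $\omega>0$, the equation forces this constant to be zero. In either case unique continuation makes $u_s$ constant in $\Omega$, which is false for nonconstant $g$.

(b) For $j=1,2$, let $\Lambda_j(\lambda)$ be the Dirichlet-to-Neumann map at $\omega^2=\lambda$ with the object $(I,jI,0)$. By the analytic Fredholm theorem it is meromorphic in $\lambda\in\C$ and holomorphic near $0$. For a constant $\xi\neq0$, the solution with trace $\xi$ is $\xi+O(\lambda)$. Testing with $\xi$ gives
\[
\big\langle(\Lambda_1(\lambda)-\Lambda_2(\lambda))\xi,\xi\big\rangle=\lambda\,|D|\,|\xi|^2+O(\lambda^2).
\]
This function is not identically zero, so its zeros form a discrete set, as do the poles of $\Lambda_1$ and $\Lambda_2$.
\end{proof}

\section{Discussion}

For planar systems at a fixed frequency, the failure of unique continuation can do the work of the singular blow-up. Infinitely many thin layers of bounded contrast isolate the cloaked region exactly, and finitely many smooth layers make them invisible. By Proposition~\ref{prop:limits}, cloaking at all frequencies in the sense of \cite{LZ} does require a singular medium.

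The strongest statement one could hope for is that every background has a regular perfect cloak at every fixed frequency when $m\ge2$. We have proved this at $\omega=0$ for backgrounds equal to free space near one point. In Theorem~\ref{thm:general}(b) the cloak is exact, but $B_c$ vanishes on part of it. For other backgrounds, including $A_b=I$, $B_b=I$ at $\omega>0$, we obtain exact independence of the contents but only approximate agreement with $\Lambda_b$. The correcting layers depend on the splitting into the systems $(+)$ and $(-)$, which a general potential destroys, and we do not know whether the remaining error can be removed. We also leave open the cases of real coefficients with $m=2,3$ and of complex Hermitian coefficients with $m=1$.

\end{document}
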